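\documentclass[10pt,reqno]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Four faces of a cube]{Four faces of a cube and a conjecture of Fedotov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fedotov's conjecture, a higher-order form of Shephard's determinantal
inequalities for mixed volumes, was disproved by van Handel. We give a
disproof in which no mixed volume has to be evaluated: for four suitable
faces of a cube, the positions of the zero entries of the matrix already
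force its determinant to have the wrong sign. By a separate argument, we
show that the nonsymmetric form of the conjecture also fails in every case
in which it was not known to hold.
\end{abstract}

\subjclass[2020]{52A39; 52A40}
\keywords{Mixed volumes; Shephard's inequalities; Fedotov's conjecture}

\maketitle

\section{Introduction}

\subsection{}

By a convex body we mean a nonempty compact convex set. Given convex bodies
$A_1,\ldots,A_r$ in $\R^n$, Minkowski's theorem \cite[\S 5.1]{Sch14} provides
an expansion
\begin{equation}
\label{eq:def}
	\Vol(\lambda_1A_1+\cdots+\lambda_rA_r)=
	\sum_{m_1+\cdots+m_r=n}
	\frac{n!}{m_1!\cdots m_r!}\,
	\V(A_1[m_1],\ldots,A_r[m_r])\,
	\lambda_1^{m_1}\cdots\lambda_r^{m_r}
\end{equation}
for $\lambda_1,\ldots,\lambda_r\ge 0$. Here $\V$ is the mixed volume, a
symmetric function of $n$ bodies, and $A[j]$ stands for $j$ copies of $A$.

Shephard \cite{She60} deduced from the Alexandrov-Fenchel inequality that
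every $m\times m$ matrix with entries
$\MM_{ij}=\V(K_i,K_j,C_1,\ldots,C_{n-2})$ satisfies $(-1)^m\det\MM\le0$.
The following extension originates in \cite{Fed79}, and is recorded as a
conjecture by Burago and Zalgaller \cite[\S 20.6]{BZ88}.

\begin{conj}[Fedotov]
\label{conj:fed}
For $n\ge 2k$ and any convex bodies $K_1,\ldots,K_m$ and
$C_1,\ldots,C_{n-2k}$ in $\R^n$, the matrix
$$
	\MM_{ij}:=\V(K_i[k],K_j[k],C_1,\ldots,C_{n-2k}),\qquad 1\le i,j\le m,
$$
satisfies $(-1)^m\det\MM\le 0$.
\end{conj}

Van Handel \cite[Theorem 1.5]{vH23} proved that, whenever $k>1$, there is an
$m>2$ for which this is false. Our aim is to give a simpler proof of his
theorem, in the following form.

\begin{thm}
\label{thm:main}
Let $k\ge2$ and $n\ge 2k$. Then Conjecture \ref{conj:fed} fails with $m=4$.
\end{thm}

\subsection{}

Two proofs of van Handel's theorem are given in \cite{vH23}, and we know of
no others. The first combines a Sylvester criterion for matrices with one
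positive eigenvalue with the Hodge-Riemann relations of McMullen
\cite{McM93} and Timorin \cite{Tim99}. The second \cite[Lemma 5.2]{vH23},
which extends an example suggested by the referee of that paper, is short and
is the closest precedent for ours. It takes two complementary
$k$-dimensional faces of the cube $[0,1]^{2k}$ together with the cube itself.
One evaluates their mixed volumes, expands the determinant, and finds a
positive and a negative contribution; the negative one prevails because
$(2k)!>2(k!)^2$.

We keep the two complementary faces, but replace the cube by a \emph{second
pair} of complementary faces. All mixed volumes between the two pairs vanish,
because the bodies involved lie in a hyperplane. The determinant then has a
single nonzero term, which is a square. Thus there are no values to compute
and no terms to compare. The only property of the number $k$ that enters is
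that a set of $2k$ elements can be halved in more than one way.

\subsection{}

This argument uses four bodies where \cite[Lemma 5.2]{vH23} uses three. As a
complement, we show that any number $m\ge3$ is possible. We do so for the more
general conjecture of \cite[\S 20.6]{BZ88}, which asserts
$(-1)^m\det\MM\le0$ for
\begin{equation}
\label{eq:kl}
	\MM_{ij}:=\V(K_i[k],K_j[l],C_1,\ldots,C_{n-k-l}).
\end{equation}
This is true when $m\le2$ or $k=l=1$; see \cite[\S 1.3]{vH23}, where the case
$k\ne l$, $m\ge 3$ is regarded as implausible but is not decided. There are in
fact no other valid cases.

\begin{thm}
\label{thm:all}
Let $k,l\ge1$ with $(k,l)\ne(1,1)$, let $n\ge k+l$, and let $m\ge3$. Then
there are polytopes in $\R^n$ whose $m\times m$ matrix \eqref{eq:kl}
satisfies $(-1)^m\det\MM>0$.
\end{thm}

\subsection{}

Section \ref{sec:main} contains the whole proof of Theorem \ref{thm:main},
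which relies on \eqref{eq:def} alone. Theorem \ref{thm:all} is proved
independently in section \ref{sec:all}.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $k\ge2$, there are two different partitions
$$
	\{1,\ldots,2k\}=S_1\sqcup S_2=S_3\sqcup S_4
$$
into sets of size $k$; for instance, take $S_1=\{1,\ldots,k\}$ and
$S_3=\{2,\ldots,k+1\}$. Let $K_i:=\sum_{p\in S_i}[0,e_p]$ and
$C_r:=[0,e_{2k+r}]$, where $e_1,\ldots,e_n$ is the standard basis of $\R^n$.
The set $sK_i+tK_j+\sum_r\lambda_rC_r$ is a box. If $S_i$ and $S_j$ are
complementary, its volume is $s^kt^k\prod_r\lambda_r$, so $\MM_{ij}>0$ by
\eqref{eq:def}. Otherwise $S_i\cup S_j$ misses an element of
$\{1,\ldots,2k\}$, so the box lies in a coordinate hyperplane and
$\MM_{ij}=0$. Hence
$$
	\MM=\begin{bmatrix}
	0&a&0&0\\
	a&0&0&0\\
	0&0&0&b\\
	0&0&b&0
	\end{bmatrix}
$$
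for some $a,b>0$, and $(-1)^4\det\MM=(ab)^2>0$.
\end{proof}

In the smallest case $n=4$, $k=2$, the counterexample consists of the unit
squares in the $x_1x_2$-, $x_3x_4$-, $x_2x_3$- and $x_1x_4$-planes.

\begin{rem}
Mixed volumes are continuous, so the strict inequality survives when a small
ball is added to each body. The conjecture therefore also fails for bodies
with nonempty interior. The same applies to Theorem \ref{thm:all}.
\end{rem}

\begin{rem}
The vanishing pattern used above is classical. It is that of the
intersection form on the middle cohomology of $(\mathbb{P}^1)^{2k}$, the toric
variety of the cube, in which a square-free monomial pairs only with the
complementary one. (For $k=2$, the three pairs of complementary coordinate
planes also govern the realization problems of \cite{HHMWW25}.) Each
halving of $\{1,\ldots,2k\}$ contributes one positive and one negative
eigenvalue to this form. When $k=1$ there is just one halving, in agreement
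with Shephard's inequalities.
\end{rem}

\section{The nonsymmetric conjecture}
\label{sec:all}

We now turn to Theorem \ref{thm:all}. Exchanging $k$ and $l$ transposes
$\MM$, so we assume $k\le l$. Put $d:=k+l\ge3$. Until the last paragraph we
work in $\R^d$, where there are no bodies $C_r$, and where by \eqref{eq:def}
\begin{equation}
\label{eq:coef}
	\tbinom{d}{k}\MM_{ij}\quad\text{is the coefficient of }s^kt^l
	\text{ in }\Vol(sK_i+tK_j).
\end{equation}
Call a list of polytopes $K_1,\ldots,K_m$ in $\R^d$ \emph{violating} if
$(-1)^m\det\MM>0$ and $K_m$ has nonempty interior.

\subsection{Three bodies}

The following boxes reduce to those of \cite[Lemma 5.2]{vH23} when $k=l$.

\begin{lem}
\label{lem:three}
For small $\varepsilon>0$, the following list is violating:
\begin{align*}
	K_1&:=[0,1]^k\times\{0\}^k\times[0,\varepsilon]^{l-k},\\
	K_2&:=\{0\}^k\times[0,1]^k\times[0,\varepsilon]^{l-k},\\
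	K_3&:=[0,1]^d.
\end{align*}
\end{lem}

\begin{proof}
For $i=1,2$ we have $\Vol(K_i)=0$ and
\begin{align*}
	\Vol(sK_1+tK_2)&=s^kt^k(\varepsilon s+\varepsilon t)^{l-k},\\
	\Vol(sK_i+tK_3)&=(s+t)^kt^k(\varepsilon s+t)^{l-k}.
\end{align*}
Reading off the coefficients of $s^kt^l$ and $s^lt^k$, we obtain from
\eqref{eq:coef}
$$
	\tbinom{d}{k}\MM=\begin{bmatrix}
	0&\eta&p\\
	\eta&0&p\\
	\eta&\eta&\binom{d}{k}
	\end{bmatrix},
$$
where $\eta=\varepsilon^{l-k}$ and $p$ is the coefficient of $s^k$ in
$(1+s)^k(1+\varepsilon s)^{l-k}$. This matrix has determinant
$\eta^2\big(2p-\binom{d}{k}\big)$. It is negative for small $\varepsilon>0$,
because $p\to1$ as $\varepsilon\to0$ while $\binom{d}{k}\ge3$.
\end{proof}

\subsection{Adding a body}

To lengthen a list, we append a copy of its last polytope with one vertex cut
off. This is the familiar polytope counterpart of blowing up a point.

\begin{lem}
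\label{lem:add}
If there is a violating list of length $m$, there is one of length $m+1$.
\end{lem}

\begin{proof}
Let $K_1,\ldots,K_m$ be violating. A generic linear functional $u$ attains
its minimum over each $K_j$ at a single vertex. Translating the polytopes,
we may assume that $0\in K_j$ and $u>0$ on $K_j\setminus\{0\}$ for all $j$.
By continuity, the list remains violating if we replace $K_m$ by
$K_m+\delta(K_1+\cdots+K_{m-1})$ for small $\delta>0$. After this
replacement, the convex cone $\Gamma$ generated by $K_m$ contains every $K_j$.

Choose $\varepsilon>0$ less than $u(v)$ for every nonzero vertex $v$ of
$K_m$, and set
$$
	T:=\Gamma\cap\{u\le\varepsilon\},\qquad
	K_{m+1}:=K_m\cap\{u\ge\varepsilon\}.
$$
Both sets have nonempty interior. Moreover $T\subseteq K_m$, as $T$ is the
convex hull of $0$ and the points $\varepsilon v/u(v)$. We claim that for
$j\le m$ and $s,t>0$
\begin{equation}
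\label{eq:cut}
	sK_{m+1}+tK_j=(sK_m+tK_j)\cap\{u\ge s\varepsilon\}.
\end{equation}
The inclusion $\subseteq$ holds because $u\ge0$ on $K_j$. Conversely, let
$z=sx+ty$ with $x\in K_m$, $y\in K_j$ and $u(z)\ge s\varepsilon$. If
$u(x)\ge\varepsilon$ there is nothing to prove. Otherwise, choose
$\theta\in(0,1]$ so that $x':=x+\theta ty/s$ has $u(x')=\varepsilon$. As
$x'\in\Gamma$, we have $x'\in T\cap\{u=\varepsilon\}\subseteq K_{m+1}$, and
so $z=sx'+t(1-\theta)y\in sK_{m+1}+tK_j$.

Since $sT\subseteq sK_m+tK_j\subseteq\Gamma$, the part of $sK_m+tK_j$ on which
$u\le s\varepsilon$ is exactly $sT$. Thus \eqref{eq:cut} yields
$$
	\Vol(sK_{m+1}+tK_j)=\Vol(sK_m+tK_j)-s^d\,\Vol(T).
$$
The last term does not affect the coefficients of $s^kt^l$ and $s^lt^k$.
The matrix $\MM'$ of $K_1,\ldots,K_{m+1}$ therefore satisfies
$\MM'_{m+1,j}=\MM_{mj}$ and $\MM'_{j,m+1}=\MM_{jm}$ for $j\le m$, while
$\MM'_{m+1,m+1}=\Vol(K_{m+1})=\MM_{mm}-\Vol(T)$. Subtracting row $m$ from row
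$m+1$ leaves the row $(0,\ldots,0,-\Vol(T))$. Hence
$\det\MM'=-\Vol(T)\det\MM$, and the new list is violating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Lemmas \ref{lem:three} and \ref{lem:add} give a violating list in $\R^d$ of
any length $m\ge3$. If $n>d$, regard $\R^d$ as the span of $e_1,\ldots,e_d$ in
$\R^n$ and let $C_r:=[0,e_{d+r}]$. Then
$$
	\Vol_n\Big(sK_i+tK_j+\sum_r\lambda_rC_r\Big)=
	\Vol_d(sK_i+tK_j)\prod_r\lambda_r .
$$
By \eqref{eq:def}, the matrix \eqref{eq:kl} is $d!/n!$ times the matrix
computed in $\R^d$, so the two determinants have the same sign.
\end{proof}

\end{document}
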